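\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bp}{{\bf p}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\no}[1]{{:}#1{:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Nested hypergeometric tau-functions as finite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alexandrov's skew Schur function expansion of the nested
hypergeometric tau-functions. Up to any given degree, such a tau-function is one minor of
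a product of finite Toeplitz and diagonal matrices, and the expansion is the
Cauchy--Binet formula for this minor. The proof starts from the definitions and uses only
finite-dimensional linear algebra. As an application, we obtain the chain matrix models
for these tau-functions in closed form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many generating functions of enumerative geometry are vacuum expectation values of free
fermions, and their expansions in Schur functions connect them with partitions and matrix
integrals. The basic example is the hypergeometric family of 2D Toda tau-functions
\cite{KMMM,OS}. A skew version appeared in \cite{MMMPWZ,MMMPZ}. Alexandrov \cite{A}
included both in the family of {\em nested hypergeometric tau-functions}, which also
contains the generating function of fully simple maps. His Theorem 1 expands every member
of this family in skew Schur functions.

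The proof in \cite{A} follows a state through the product of operators, one factor at a
time. It is short because it quotes the action of the operators $\gamma_\pm$ on the basis
states from \cite[Proposition 2.11]{AZ}. The usual derivation of this action commutes
$\gamma_\pm$ with the fermions and applies Wick's theorem, see \cite{ZJ,BBNV}. A separate
lemma treats the diagonal operators, and the signs of the Frobenius basis cancel at the end.

In this paper we prove the same theorem, in full generality, without these steps. We cut
the Fock space down to a finite exterior power {\em before} exponentiating. All factors,
whether raising, lowering or diagonal, then obey one rule: the exponential of a derivation
is an exterior power of a matrix. Thus the whole tau-function is a single minor, and the
Cauchy--Binet formula expands it. We need no commutation relations, no Wick theorem, no
Frobenius coordinates and no infinite determinants. The complete proof is Section \ref{S3}.

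The ingredients are classical, and what we claim is the economy of the argument. That
$GL(\infty)$ acts on semi-infinite wedges by minors is explained by Kac and Raina
\cite[Lectures 4 and 6]{KR}. Takasaki \cite{T84} expressed Toda tau-functions as
semi-infinite determinants, see also \cite{T18}, and our formula \eqref{det} is a finite
version of his. Closest on the combinatorial side are Borodin and Rains \cite{BR}, who treat
the sums of the Schur process by bounding the degree and applying the Cauchy--Binet formula.
For the skew hypergeometric case, the coefficients of the expansion were recognized as minors
in \cite[Section 2.2]{MMMPZ}. We use none of the results of these works.

\subsection{Organization of the paper}
Section \ref{S2} contains the definitions. In Section \ref{S3} we derive the determinant
formula and the expansion. The remaining sections are not needed for this proof. Section
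\ref{S4} deduces the matrix models of \cite{A} from the expansion, and Section \ref{S5}
gives two examples.

\section{Free fermions and Schur functions}\label{S2}

In this section, we fix the notation, which agrees with \cite{A} except for the signs of the
basis states.

The Fock space has an orthonormal basis of wedges $e_{a_1}\wedge e_{a_2}\wedge\cdots$, where
$a_1>a_2>\cdots$ are integers and $a_{i+1}=a_i-1$ for large $i$. The fermion $\psi_a$ is
exterior multiplication by $e_a$, and $\psi_a^*$ is its adjoint. For a fixed charge
$n\in\mathbb Z$ the basis wedges are labeled by partitions,
\[
\ket{\lambda}=e_{n+\lambda_1-1}\wedge e_{n+\lambda_2-2}\wedge\cdots,
\]
and the vacuum of charge $n$ is $\ket{n}=e_{n-1}\wedge e_{n-2}\wedge\cdots$.

For $a\neq b$ the operator $\no{\psi_a\psi_b^*}=\psi_a\psi_b^*$ replaces the factor $e_b$ of a
wedge by $e_a$, and gives zero if $e_b$ is absent. The operator $\no{\psi_a\psi_a^*}$
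multiplies a basis wedge by the number of factors $e_a$ in it, minus their number in
$\ket{0}$. For $k\neq0$, formal variables $\bt=(t_1,t_2,\dots)$ and arbitrary parameters
$T_a$, we put
\[
J_k=\sum_{a\in\mathbb Z}\no{\psi_a\psi^*_{a+k}},\qquad
\gamma_\pm(\bt)=\exp\Big(\sum_{k>0}t_kJ_{\pm k}\Big),\qquad
O=\exp\Big(\sum_{a\in\mathbb Z}T_a\,\no{\psi_a\psi_a^*}\Big).
\]
Since $J_k$ lowers one index by $k$, it changes the size $|\lambda|$ by $-k$. With $O$ one
associates the normalization constants $c_n$, the weight generating function $G$ and the
content product $r_{\lambda,n}$:
\begin{equation}\label{weights}
c_0=1,\quad c_{n+1}=e^{T_n}c_n,\qquad G(a)=e^{T_a-T_{a-1}},\qquad
r_{\lambda,n}=\prod_{(i,j)\in\lambda}G(n+j-i).
\end{equation}

Define $h_k(\bt)$ by $\exp\big(\sum_{k>0}t_kz^k\big)=\sum_{k\in\mathbb Z}h_k(\bt)z^k$. The skew
Schur functions are the determinants
\begin{equation}\label{skew}
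s_{\lambda/\mu}(\bt)=\det_{1\le i,j\le L}h_{\lambda_i-i-\mu_j+j}(\bt),
\qquad L\geq\ell(\lambda),\ell(\mu),
\end{equation}
and $s_\lambda=s_{\lambda/\emptyset}$. Increasing $L$ appends a row $(0,\dots,0,1)$, so the
choice of $L$ is immaterial. If $\lambda_q<\mu_q$ for some $q$, the entries with
$i\geq q\geq j$ vanish, hence $s_{\lambda/\mu}=0$ unless $\mu\subset\lambda$. We set
$\deg t_k=k$. Then $s_{\lambda/\mu}$ is homogeneous of degree $|\lambda|-|\mu|$. Finally,
$(\lambda/\mu)^+$ stands for $\lambda/\mu$ and $(\lambda/\mu)^-$ for $\mu/\lambda$.

\section{Nested hypergeometric tau-functions}\label{S3}

In this section, we write a nested hypergeometric tau-function as a minor and then expand
this minor.

Take $m\geq0$, signs $\sigma=(\sigma_m,\dots,\sigma_1)$, and sets of variables
$\bt_j=(t_{j,1},t_{j,2},\dots)$ for $0\le j\le m+1$. Take also diagonal operators
$O_0,\dots,O_m$ with independent parameters. The quantities \eqref{weights} for $O_j$ carry a
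superscript $(j)$.

\begin{definition}[\cite{A}]
The nested hypergeometric tau-function with these data is the formal series
\begin{equation}\label{tau}
\tau_n^{m,\sigma}=\bra{n}\gamma_+(\bt_{m+1})\,O_m\,\gamma_{\sigma_m}(\bt_m)\cdots
O_1\,\gamma_{\sigma_1}(\bt_1)\,O_0\,\gamma_-(\bt_0)\ket{n}.
\end{equation}
\end{definition}

\subsection{Determinant formula}
Fix $L\geq1$, and write $\equiv$ for equality of all terms of total degree at most $L$. Let
$V$ be the span of the $2L$ vectors $e_a$ with $a$ in the window
\[
W=\{n-L,\dots,n+L-1\}.
\]
The map $v\mapsto v\wedge\ket{n-L}$ identifies $\Lambda^LV$ with the span of the states
$\ket{\lambda}$ whose diagrams fit in the $L\times L$ square. Let $P$ be the orthogonal
projection on this span. A matrix $Y$ on $V$ acts on $\Lambda^LV$ by the operator
$\Lambda^LY$, whose entries are the minors
\[
[Y]_{\lambda,\mu}=\det_{1\le i,j\le L}Y_{n+\lambda_i-i,\;n+\mu_j-j}.
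\]

Expand the operators $\gamma_\pm$ in \eqref{tau}. A term of degree at most $L$ is a word in
the $O_j$ and $J_k$, in which the numbers $|k|$ add up to at most $L$. Acting on $\ket{n}$,
this word passes only through states with $|\lambda|\le L$, so we may insert $P$ between any
two letters. The exponent of $O_j$ is diagonal and commutes with $P$. Therefore,
{\em up to degree $L$, every factor $e^X$ in \eqref{tau} may be replaced by $e^{PXP}$.}

Each exponent has the form $X=\sum_{a,b}B_{ab}\,\no{\psi_a\psi_b^*}$. Let $B$ denote the finite
matrix $(B_{ab})_{a,b\in W}$, and put $\kappa=\bra{n-L}X\ket{n-L}$. An off-diagonal term with
an index outside $W$ either kills a basis state of $\Lambda^LV$ or changes its factors outside
$W$, so it does not contribute to $PXP$. The other off-diagonal terms replace one factor of
$v$. The diagonal terms count the factors of $v$, and the tail $\ket{n-L}$ adds $\kappa$ to
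the count. Hence, on $\Lambda^LV$,
\[
(PXP-\kappa)\,v_1\wedge\dots\wedge v_L=\sum_{i=1}^Lv_1\wedge\dots\wedge Bv_i\wedge\dots\wedge v_L.
\]
On $V^{\otimes L}$ the $L$ summands act on different factors and commute. Exponentiating, we
get
\begin{equation}\label{rule}
e^{PXP}=e^{\kappa}\,\Lambda^L(e^B).
\end{equation}

For $\gamma_+(\bt)$ we have $\kappa=0$ and $B=\sum_kt_kS^k$, where $S_{ab}=\delta_{a+1,b}$ is
the shift matrix on $W$. For $\gamma_-(\bt)$ we have the transpose. For $O$ we have
$e^\kappa=c_{n-L}$ and $B=\diag(T_a)$. So the three matrices $e^B$ are
\[
H_+(\bt)=\big(h_{b-a}(\bt)\big)_{a,b\in W},\qquad
H_-(\bt)=\big(h_{a-b}(\bt)\big)_{a,b\in W},\qquad
D=\diag(e^{T_a})_{a\in W}.
\]
Since $\Lambda^L$ respects products, we have proved the following formula.

\begin{proposition}\label{Pdet}
For every $L\geq1$,
\begin{equation}\label{det}
\tau_n^{m,\sigma}\equiv\prod_{j=0}^mc^{(j)}_{n-L}\cdot
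\Big[H_+(\bt_{m+1})\,D_m\,H_{\sigma_m}(\bt_m)\cdots D_1\,H_{\sigma_1}(\bt_1)\,D_0\,H_-(\bt_0)
\Big]_{\emptyset,\emptyset}.
\end{equation}
\end{proposition}

\subsection{Skew Schur function expansion}
We apply the Cauchy--Binet formula $[YY']_{\lambda,\mu}=\sum_\nu[Y]_{\lambda,\nu}[Y']_{\nu,\mu}$
to \eqref{det}. The minors of the factors are
\[
[H_\pm(\bt)]_{\lambda,\mu}=s_{(\mu/\lambda)^\pm}(\bt),\qquad
c_{n-L}\,[D]_{\lambda,\mu}=\delta_{\lambda\mu}\,c_n\,r_{\lambda,n}.
\]
The first equality is the definition \eqref{skew}. The second is a telescoping product:
\begin{equation}\label{tel}
c_{n-L}\prod_{i=1}^Le^{T_{n+\lambda_i-i}}=c_n\prod_{i=1}^Le^{T_{n+\lambda_i-i}-T_{n-i}}
=c_n\prod_{i=1}^L\prod_{j=1}^{\lambda_i}G(n+j-i).
\end{equation}
The result is the right hand side of \eqref{main} below, with all partitions confined to the
$L\times L$ square. A nonzero term of \eqref{main} has degree
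\begin{equation}\label{deg}
|\lambda^{(0)}|+\sum_{i=1}^m\Big||\lambda^{(i)}|-|\lambda^{(i-1)}|\Big|+|\lambda^{(m)}|
\;\geq\;\max_i|\lambda^{(i)}|.
\end{equation}
Thus the sum is finite in each degree, and the terms with a partition outside the square have
degree greater than $L$. As $L$ is arbitrary, this completes the proof of the theorem.

\begin{theorem}[{\cite[Theorem 1]{A}}]\label{T1}
For all $m\geq0$, $n\in\mathbb Z$, signs $\sigma$ and diagonal operators $O_0,\dots,O_m$,
\begin{equation}\label{main}
\tau_n^{m,\sigma}=\prod_{j=0}^mc_n^{(j)}\sum_{\lambda^{(0)},\dots,\lambda^{(m)}}
s_{\lambda^{(m)}}(\bt_{m+1})\prod_{i=1}^m\Big(r^{(i)}_{\lambda^{(i)},n}\,
s_{(\lambda^{(i-1)}/\lambda^{(i)})^{\sigma_i}}(\bt_i)\Big)\,
r^{(0)}_{\lambda^{(0)},n}\,s_{\lambda^{(0)}}(\bt_0).
\end{equation}
\end{theorem}

\section{Matrix models}\label{S4}

In this section, we deduce from Theorem \ref{T1} a closed formula for the models that are
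built recursively in \cite[Section 4.2]{A}. As there, $n=0$, and an integral over
$N\times N$ matrices represents a sum over partitions with at most $N$ rows. We write
$r_\lambda=r_{\lambda,0}$. For a matrix $A$ we put $[A]=(\frac1k\Tr A^k)_{k>0}$ and
$s_\lambda(A)=s_\lambda([A])$.

\subsection{Elementary integrals}
The following three ensembles of pairs $(A,B)$ of $N\times N$ matrices and their Schur
function expansions are known, see \cite{Or,OSh,A11}. We recall a uniform computation. The
brackets $\langle\cdot\rangle$ denote the normalized average, and $\operatorname{Re}w>0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
G(z)&(A,B)&\text{measure}\\ \hline
1+z/N&(Z^\dagger,Z),\ \text{complex}&e^{-N\Tr ZZ^\dagger}dZ\\
(1+z/N)^{-1}&(U^\dagger,\tilde U),\ \text{unitary}&e^{N\Tr U\tilde U^\dagger}dU\,d\tilde U\\
e^{wz}&(Z^\dagger,Z),\ \text{normal}&
\det(ZZ^\dagger)^{-N-\frac12}\,e^{-\frac1{2w}\Tr\log^2ZZ^\dagger}dZ
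\end{array}
\]

Let $a_i$ and $b_i$ be the eigenvalues of $A$ and $B$, and $\Delta(a)=\prod_{i<j}(a_i-a_j)$. For
integrands symmetric in the $a_i$ and in the $b_i$, each measure reduces to a constant
multiple of
\begin{equation}\label{eig}
\Delta(a)\Delta(b)\prod_{i=1}^Nd\nu(a_i,b_i),
\end{equation}
with $d\nu$ given in the next table. For complex matrices this is Ginibre's formula \cite{G}.
For normal matrices it expresses the Jacobian $|\Delta|^2$ of the flat measure. For unitary
matrices, Weyl's formula gives $|\Delta(a)\Delta(b)|^2$. The angular integral is proportional to
$\det(e^{N/(a_ib_j)})/(\Delta(\bar a)\Delta(\bar b))$ by the Harish-Chandra--Itzykson--Zuber
formula \cite{IZ}. By antisymmetry of $\Delta(b)$, all terms of this determinant contribute
equally, which gives \eqref{eig}.

In each case $\int a^pb^q\,d\nu=\delta_{pq}M_p$ for $p,q\geq0$, where, up to a factor independent
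of $p$,
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
&d\nu&M_p\\ \hline
\text{complex}&e^{-N|a|^2}d^2a,\quad b=\bar a&p!\,N^{-p}\\
\text{unitary}&e^{N/(ab)}\,d\arg a\;d\arg b,\quad|a|=|b|=1&N^p/p!\\
\text{normal}&|a|^{-2N-1}e^{-\frac1{2w}\log^2|a|^2}d^2a,\quad b=\bar a&e^{\frac w2(p-N+\frac12)^2}
\end{array}
\]
In particular, $M_p/M_{p-1}=G(p-N)$. Recall that
$s_\lambda(A)\Delta(a)=\det(a_i^{\lambda_j-j+N})$ if $\ell(\lambda)\le N$, and that
$s_\lambda(A)=0$ otherwise \cite[Section I.3]{Mac}. Expanding the two determinants, we find that
the integral of $s_\lambda(A)s_\mu(B)$ against \eqref{eig} is
$N!\,\delta_{\lambda\mu}\prod_iM_{\lambda_i-i+N}$ for $\ell(\lambda)\le N$. We divide by its value
at $\lambda=\mu=\emptyset$ and telescope as in \eqref{tel}. This gives
\begin{equation}\label{orth}
\langle s_\lambda(A)\,s_\mu(B)\rangle=
\begin{cases}r_\lambda&\text{if }\lambda=\mu\text{ and }\ell(\lambda)\le N,\\
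0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Chain models}
Suppose that every $G^{(j)}$ is a finite product of the three elementary weights. Since
$s_{\lambda/\mu}(0)=\delta_{\lambda\mu}$, we can split such a product by inserting zero times.
So we may assume that each $G^{(j)}$ is either $1$ or elementary. In the second case we take an
independent pair $(A_j,B_j)$ of size $N_j$. Let $\mathcal Z$ be the sum \eqref{main} for $n=0$,
restricted to $\ell(\lambda^{(j)})\le N_j$ for all such $j$. By \eqref{deg}, the restriction does
not affect the degrees up to $\min N_j$.

In the product of operators in \eqref{tau}, delete the $O_j$ with $G^{(j)}=1$. Replace every
other $O_j$ by $\gamma_-([B_j])\,\gamma_+([A_j])$, and cut the product between these two factors.
Each piece has the form $\gamma_{\epsilon_1}(\bp_1)\cdots\gamma_{\epsilon_q}(\bp_q)$ with
$\epsilon_1=+$ and $\epsilon_q=-$. The standard relations $[J_k,J_l]=k\delta_{k+l,0}$ and
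$J_k\ket0=0$, $\bra0J_{-k}=0$ for $k>0$ show that its vacuum expectation value is
\begin{equation}\label{E}
E=\exp\Big(\sum_{\substack{i<i'\\ \epsilon_i=+,\ \epsilon_{i'}=-}}\ \sum_{k>0}k\,p_{i,k}\,p_{i',k}\Big).
\end{equation}
On the other hand, Theorem \ref{T1} expands $E$ as a nested sum with trivial weights. Multiply
these expansions. The pair $(A_j,B_j)$ enters each term only through a factor
$s_\lambda(A_j)s_\mu(B_j)$, formed by the ends of two neighboring pieces. By \eqref{orth},
averaging joins these ends with the weight $r_\lambda^{(j)}$, and the result is $\mathcal Z$.
By \eqref{deg}, only finitely many terms survive in each degree. We have proved the following.

\begin{proposition}\label{Pmm}
We have $\mathcal Z=\big\langle\prod E\big\rangle$, where the product runs over the pieces and
the integrand is expanded in homogeneous components before averaging. In particular, if all
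$G^{(j)}$ are elementary, then
\[
\mathcal Z=\Big\langle\exp\sum_{k>0}\Big(t_{m+1,k}\Tr B_m^k+t_{0,k}\Tr A_0^k+
\sum_{j=1}^m\big(\tfrac1k\Tr A_j^k\,\Tr B_{j-1}^k+t_{j,k}\Tr\Phi_j^k\big)\Big)\Big\rangle,
\]
where $\Phi_j=B_{j-1}$ for $\sigma_j=+$ and $\Phi_j=A_j$ for $\sigma_j=-$.
\end{proposition}

Each factor \eqref{E} involves at most two neighboring pairs, so the model is a chain. It
depends on the matrices only through traces of their powers, so \eqref{eig} turns it into an
eigenvalue integral.

\section{Examples}\label{S5}

In this section, we illustrate the two propositions for $m=1$ and $\sigma=+$.

\subsection{The smallest window}
For $L=1$ we have $H_+(\bt)=\left(\begin{smallmatrix}1&t_1\\0&1\end{smallmatrix}\right)$ and
$D=e^{T_{n-1}}\diag(1,G(n))$. The right hand side of \eqref{det} is
\[
c_n^{(0)}c_n^{(1)}\Big(1+G^{(0)}(n)\,t_{0,1}\,t_{1,1}+G^{(0)}(n)\,G^{(1)}(n)\,t_{0,1}\,t_{2,1}\Big).
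\]
Its terms are those of \eqref{main} with $(\lambda^{(0)},\lambda^{(1)})$ equal to
$(\emptyset,\emptyset)$, $((1),\emptyset)$ and $((1),(1))$.

\subsection{Fully simple hypermaps}
For $G^{(0)}(z)=1/G^{(1)}(z)=1+z/N$, Proposition \ref{Pmm} gives
\[
\mathcal Z=\Big\langle\exp\sum_{k>0}\Big(t_{2,k}\Tr\tilde U^k+\tfrac1k\Tr U^{\dagger k}\,\Tr Z^k
+t_{1,k}\Tr Z^k+t_{0,k}\Tr Z^{\dagger k}\Big)\Big\rangle.
\]
After rescaling $\bt_0$ and $\bt_1$ by $N$, this is the model for fully simple hypermaps in
\cite[Section 5.2]{A}.

\end{document}
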